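\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Fc{\mathfrak c}

\title[Vertices of marked poset polyhedra]{A maximum principle for the vertices of marked poset polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

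\begin{abstract}
Fang, Fourier, Litza and Pegel showed that a generic marked poset polyhedron has the same vertices as its tropical subdivision. We give a short proof, directly from the definition of an extreme point, by applying a maximum principle on the poset. The argument also works on part of the boundary of the parameter cube. This proves their conjecture that each generic vertex survives in some marked chain-order polytope. We include brief proofs of their theorems on integrality and on combinatorial types.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
The order polytope and the chain polytope of a finite poset are related by a piecewise-linear bijection, Stanley's transfer map \cite{Sta86}. Ardila, Bliem and Salazar \cite{ABS11} carried this over to marked posets, in order to explain the relation between Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes. Fang and Fourier \cite{FF16} then combined order and chain conditions in a single polytope.

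Fang, Fourier, Litza and Pegel \cite{FFLP20} placed all of these in one family $\OO_t(P,\lambda)$, where $t$ ranges over a cube with one coordinate for each unmarked element. Every member is the image of the marked order polyhedron under a transfer map $\varphi_t$. These maps are linear on the cells of a fixed subdivision, called tropical, and the central result of \cite{FFLP20} says that for $t$ in the open cube every vertex of the subdivision becomes a vertex of the polyhedron. Later work treats Minkowski decompositions \cite{FFP20} and the Hibi--Li inequalities between face numbers, which motivated the family and were recently proved by Fourier \cite{Fou26} for the polytopes of \cite{FF16}.

The only earlier proof of the vertex theorem that we know is the original one. It develops a theory of continuous degenerations of polyhedra, which rests on a topological dimension argument, and applies it twice to an auxiliary parameter. It then determines when a chain inequality is tight, and constructs enough tight chains by a case analysis using the face partitions of \cite{Peg18}. Our aim is to show that none of these steps is needed.

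\subsection*{Main results}
Let $(P,\lambda)$ be a marked poset whose minimal elements are marked, and let $\tilde P$ be its set of unmarked elements. The marking may be real and the polyhedra may be unbounded. We give a new proof of the following result \cite[Theorem~5.1]{FFLP20}.

\begin{theorem*}
For $t\in(0,1)^{\tilde P}$, the polyhedron $\OO_t(P,\lambda)$ and its tropical subdivision have the same vertices.
\end{theorem*}

The idea is to write the image of a vertex $v$ of the subdivision as a midpoint of two points of $\OO_t(P,\lambda)$. For each element $p$, a number $\delta_p$ records how far the maximum in the $p$-th coordinate of $\varphi_t$ is from respecting this midpoint relation. There can be no minimal element with $\delta_p<0$. At a maximal element with $\delta_p>0$, the coordinate $v_p$ could be moved without leaving the cell of $v$. So $\delta$ vanishes, and this forces the two points to coincide.

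At each element, the argument uses only one of the inequalities $t_p>0$ and $t_p<1$. It therefore applies at a suitable corner of the cube as well, and proves \cite[Conjecture~5.4]{FFLP20}. We are not aware of an earlier proof of this conjecture.

\begin{corollary*}
For each vertex $v$ of the tropical subdivision of the marked order polyhedron there is an explicit $u\in\{0,1\}^{\tilde P}$ such that $\varphi_u(v)$ is a vertex of $\OO_u(P,\lambda)$.
\end{corollary*}

We also prove the other two theorems announced in the introduction of \cite{FFLP20}. For the first, on lattice properties at the corners of the cube, a rounding formula replaces the subdivision into products of simplices from \cite{JS14}. The second, on combinatorial types, follows from one identity. All proofs use only the basic facts about faces of polyhedra.

The family, the transfer maps and the tropical subdivision are due to \cite{FFLP20}. Our proofs of Propositions~\ref{prop:transfer} and~\ref{prop:type} are shorter arrangements of computations in Section~2 of that paper. The observation that no single coordinate of $v$ can move freely also occurs in the original proof of the vertex theorem, as the statement that a certain block is not a singleton. Non-negative convexity defects are used in \cite[Section~4]{Fou26} to compare two polytopes that differ in one coordinate; the numbers $\delta_p$ are defects of a similar kind. Rounding is a familiar way to decompose lattice points, and the fact that monotone maps commute with the maxima in $\varphi_t$ is used in \cite[Sections~5 and~8]{Fou26} for the truncations of \cite{FFP20}.

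Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:prop} treats transfer maps, integrality and combinatorial types. Section~\ref{sec:trop} recalls the tropical subdivision, and Section~\ref{sec:vert} proves the theorem and the corollary. Of Section~\ref{sec:prop}, these two proofs need only Proposition~\ref{prop:transfer}.

\section{Marked poset polyhedra}\label{sec:def}

\subsection{Notations}
Throughout, $P$ is a finite poset and $q\prec p$ means that $p$ covers $q$. We fix a subset $P^*\subseteq P$ of \emph{marked} elements that contains all minimal elements, and an order-preserving map $\lambda\colon P^*\to\R$. Put
\[
\tilde P=P\setminus P^*,\qquad A=\{x\in\R^P : x_a=\lambda(a)\text{ for all }a\in P^*\}.
\]
A parameter $t\in[0,1]^{\tilde P}$ is always extended by $t_a=0$ for $a\in P^*$. It is \emph{generic} if $0<t_p<1$ for all $p\in\tilde P$.

\subsection{Definitions}
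A \emph{rooted chain} is a chain $\Fc\colon p_0\prec\cdots\prec p_r$, with $r\ge0$, in which $p_0$ is marked and all other elements are unmarked. Every element of $P$ is the top of a rooted chain. Given $t$, we attach to $\Fc$ the linear form
\[
\ell_\Fc(y)=\sum_{i=0}^r t_{p_{i+1}}\cdots t_{p_r}\,y_{p_i},
\]
where an empty product equals $1$.

\begin{definition}[{\cite[Definition~1.2]{FFLP20}}]
The \emph{marked poset polyhedron} $\OO_t=\OO_t(P,\lambda)$ consists of the points $y\in A$ such that
\begin{equation}\label{eq:chain}
(1-t_p)\,\ell_\Fc(y)\le y_p
\end{equation}
whenever $p\in P$ covers the top of a rooted chain $\Fc$. The \emph{marked order polyhedron} $\OO=\OO(P,\lambda)$ consists of the points $x\in A$ with $x_q\le x_p$ for all $q\prec p$.
\end{definition}

To treat marked and unmarked elements together, we set
\[
m_p(x)=\begin{cases}\max_{q\prec p}x_q&\text{if }p\in\tilde P,\\ x_p&\text{if }p\in P^*,\end{cases}
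\]
for $x\in\R^P$. We call the functions
\[
m_p(x)-x_q\quad(q\prec p)\qquad\text{and}\qquad x_p-m_p(x)\quad(p\in P)
\]
\emph{gaps}. A point of $A$ belongs to $\OO$ if and only if all gaps are non-negative at it.

\section{Properties of marked poset polyhedra}\label{sec:prop}

\subsection{Transfer Maps}
The \emph{transfer map} $\varphi_t\colon\R^P\to\R^P$ is given by
\begin{equation}\label{eq:transfer}
\varphi_t(x)_p=x_p-t_p\,m_p(x).
\end{equation}

\begin{proposition}\label{prop:transfer}
For every $t\in[0,1]^{\tilde P}$, the map $\varphi_t$ is bijective and $\varphi_t(\OO)=\OO_t$.
\end{proposition}

\begin{proof}
The equation $y=\varphi_t(x)$ says that $x_p=y_p$ for marked $p$ and $x_p=y_p+t_p\max_{q\prec p}x_q$ for unmarked $p$. For any $y$, this recursion has exactly one solution $x$, and $x\in A$ if and only if $y\in A$. Appending an unmarked element $p$ to a rooted chain $\Fc$ turns $\ell_\Fc(y)$ into $y_p+t_p\ell_\Fc(y)$. As $t_p\ge0$, induction shows that $x_q$ is the maximum of $\ell_\Fc(y)$ over the rooted chains with top $q$. Hence, for a fixed non-minimal $p\in P$, the inequalities \eqref{eq:chain} together say that
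\[
(1-t_p)\max_{q\prec p}x_q\le x_p-t_p\max_{q\prec p}x_q,
\]
that is, $x_q\le x_p$ for all $q\prec p$.
\end{proof}

\subsection{Integrality and Integral Closure}
A rational polyhedron $Q\subseteq\R^P$ is a \emph{lattice polyhedron} if each non-empty face meets $\Z^P$. It is \emph{integrally closed} if, for all integers $n\ge1$, each lattice point of $nQ$ is a sum of $n$ lattice points of $Q$.

\begin{proposition}\label{prop:lattice}
Let $\lambda$ be integral and $t\in\{0,1\}^{\tilde P}$. Then $\OO_t$ is an integrally closed lattice polyhedron. If the maximal elements of $P$ are marked too, then $\OO_t$ and $\OO$ are polytopes with the same Ehrhart polynomial.
\end{proposition}

\begin{proof}
The map $\varphi_t$ commutes with positive dilations, and both it and its inverse preserve $\Z^P$. So it maps $n\OO\cap\Z^P$ bijectively onto $n\OO_t\cap\Z^P$. If the maximal elements are marked, then $\OO$ and its image $\OO_t$ are compact, and their Ehrhart functions agree.

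For $x\in n\OO\cap\Z^P$ and $0\le j<n$, define $x^{(j)}_p=\lfloor(x_p+j)/n\rfloor$. The function $k\mapsto\lfloor(k+j)/n\rfloor$ is weakly increasing and sends $n\lambda(a)$ to $\lambda(a)$. Therefore $x^{(j)}\in\OO\cap\Z^P$ and $m_p(x^{(j)})=\lfloor(m_p(x)+j)/n\rfloor$. Hermite's identity $\sum_{j=0}^{n-1}\lfloor(k+j)/n\rfloor=k$ for $k\in\Z$ now gives
\[
\varphi_t(x)=\varphi_t(x^{(0)})+\cdots+\varphi_t(x^{(n-1)}).
\]
Thus $\OO_t$ is integrally closed. In particular, each rational point of $\OO_t$ is an average of lattice points of $\OO_t$. A non-empty face contains a rational point, and hence also the lattice points in such an average.
\end{proof}

\subsection{Combinatorial Types}

\begin{proposition}\label{prop:type}
If $t$ and $t'$ lie in the relative interior of the same face of $[0,1]^{\tilde P}$, then $\OO_t$ and $\OO_{t'}$ have isomorphic face lattices.
\end{proposition}

\begin{proof}
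Let $x\in\OO$ and $y=\varphi_t(x)$. Consider \eqref{eq:chain} for $\Fc\colon p_0\prec\cdots\prec p_r$, and write $p_{r+1}=p$. Substituting \eqref{eq:transfer} and regrouping gives
\[
y_p-(1-t_p)\ell_\Fc(y)=\bigl(x_p-m_p(x)\bigr)+(1-t_p)\sum_{i=0}^r t_{p_{i+1}}\cdots t_{p_r}\bigl(m_{p_{i+1}}(x)-x_{p_i}\bigr).
\]
This is a non-negative combination of gaps, and the same coefficients vanish for $t$ as for $t'$. So an inequality is tight at $\varphi_t(x)$ if and only if its counterpart is tight at $\varphi_{t'}(x)$. The claim follows, because the poset of non-empty faces of a polyhedron is the collection of the sets of tight inequalities at its points, ordered by reverse inclusion.
\end{proof}

\section{The Tropical Subdivision}\label{sec:trop}

The functions $m_p$ with $p\in\tilde P$ are tropical linear forms. The cells of their tropical hyperplane arrangement are the non-empty sets of the form
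\[
G_L=\{x\in\R^P : x_q=m_p(x)\text{ for all }p\in\tilde P\text{ and }q\in L_p\},
\]
where each $L_p$ is a non-empty set of elements covered by $p$. Every $\varphi_t$ is linear on every $G_L$.

\begin{definition}[{\cite[Definition~4.2]{FFLP20}}]
The \emph{tropical subdivision} $\TT$ of $\OO$ has the cells $F\cap G_L$, where $F$ is a face of $\OO$. Their images under $\varphi_t$ form the tropical subdivision $\TT_t$ of $\OO_t$. A \emph{vertex} of either subdivision is a point that forms a cell by itself.
\end{definition}

We need two direct consequences of the definition.

\begin{lemma}\label{lem:cell}
Let $v\in\OO$.
\begin{enumerate}
\item If $\varphi_t(v)$ is a vertex of $\OO_t$ for some $t$, then $v$ is a vertex of $\TT$.
\item If $v$ is a vertex of $\TT$, and all gaps that vanish at $v$ also vanish at a point $x\in\OO$, then $x=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The smallest cell containing $v$ is $Z=F\cap G_L$, where $F$ imposes $x_q=x_p$ for all $q\prec p$ with $v_q=v_p$, and $L_p=\{q\prec p: v_q=m_p(v)\}$. So $v$ is a vertex of $\TT$ if and only if $Z=\{v\}$.

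(1) The cell $Z$ is given by linear equations and by linear inequalities that are strict at $v$. If $Z\ne\{v\}$, then $v$ is the midpoint of two distinct points of $Z$. Since $\varphi_t$ is linear and injective on $Z$, the point $\varphi_t(v)$ is then not a vertex of $\OO_t$.

(2) The equations of $G_L$ say that certain gaps vanish. So do those of $F$, because $x_p-x_q$ is the sum of the non-negative gaps $x_p-m_p(x)$ and $m_p(x)-x_q$. All these gaps vanish at $v$, hence $x\in Z=\{v\}$.
\end{proof}

\section{Vertices in the Generic Case and at the Corners}\label{sec:vert}

We prove the vertex theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $v$ be a vertex of $\TT$, and let $t\in[0,1]^{\tilde P}$ be such that, for all $p\in\tilde P$,
\begin{equation}\label{eq:cond}
t_p<1\ \text{ if }v_p=m_p(v),\qquad\quad t_p>0\ \text{ if }v_p>m_p(v).
\end{equation}
Then $\varphi_t(v)$ is a vertex of $\OO_t$. In particular, $\OO_t$ and $\TT_t$ have the same vertices for every generic $t$.
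\end{theorem}

A small example shows that neither half of \eqref{eq:cond} can be dropped.

\begin{example}\label{ex:hexagon}
Take four marked elements, named after their marks $0,1,2,3$, and two unmarked elements $p,r$, with covering relations $0\prec p\prec r\prec3$, $p\prec2$ and $1\prec r$. With $s=t_r$, the polygon $\OO_t$ is given by
\[
0\le y_p\le2,\qquad (1-s)\max(1,y_p)\le y_r\le3-s\max(1,y_p);
\]
see Figure~\ref{fig:hexagon}. The tropical subdivision cuts $\OO$ along the segment from $(x_p,x_r)=(1,1)$ to $(1,3)$. At the lower end we have $x_r=m_r(x)$, and its image is a vertex exactly when $s<1$. At the upper end we have $x_r>m_r(x)$, and its image is a vertex exactly when $s>0$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\foreach \s/\X in {0/0,0.5/4,1/8}{
\begin{scope}[xshift=\X cm]
\filldraw[fill=black!6,thick] (0,1-\s)--(1,1-\s)--(2,2-2*\s)--(2,3-2*\s)--(1,3-\s)--(0,3-\s)--cycle;
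\draw[dashed] (1,1-\s)--(1,3-\s);
\fill (1,1-\s) circle (2pt);
\fill (1,3-\s) circle (2pt);
\node at (1,-.5) {$s=\s$};
\end{scope}}
\end{tikzpicture}
\caption{Three members of the family in Example~\ref{ex:hexagon}, with their tropical subdivisions.}
\label{fig:hexagon}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\varphi_t(v)$ is an extreme point of $\OO_t=\varphi_t(\OO)$. Suppose that
\[
2\varphi_t(v)=\varphi_t(v^+)+\varphi_t(v^-)\qquad\text{with }v^+,v^-\in\OO.
\]
For a function $f$ on $\OO$ write $\Delta f=f(v^+)+f(v^-)-2f(v)$, and put $\delta_p=\Delta m_p$. Then $\delta_p=0$ for marked $p$. By \eqref{eq:transfer}, the coordinate functions satisfy $\Delta x_p=t_p\delta_p$ for all $p$. If a gap $g$ vanishes at $v$, then
\begin{equation}\label{eq:gap}
\Delta g=g(v^+)+g(v^-)\ge0.
\end{equation}
For the two kinds of gaps, this reads
\begin{align}
\delta_p&\ge t_q\delta_q&&\text{if }q\prec p\text{ and }v_q=m_p(v),\label{eq:up}\\
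t_p\delta_p&\ge\delta_p&&\text{if }v_p=m_p(v).\label{eq:self}
\end{align}

Suppose that $p$ is minimal among the elements with $\delta_p<0$. It is unmarked, so $v_q=m_p(v)$ for some $q\prec p$. Then \eqref{eq:up} gives $\delta_p\ge t_q\delta_q\ge0$, a contradiction.

Suppose that $p$ is maximal among the elements with $\delta_p>0$. Again it is unmarked. If $v_p=m_p(v)$, then $t_p<1$ by \eqref{eq:cond}, contrary to \eqref{eq:self}. So $v_p>m_p(v)$, and $t_p>0$ by \eqref{eq:cond}. Every $r\succ p$ then has $\delta_r\le0<t_p\delta_p$, so $v_p<m_r(v)$ by \eqref{eq:up}. Consequently, a small increase of the coordinate $v_p$ changes none of the values $m_r(v)$, $r\in P$. It affects only the gaps $x_p-m_p(x)$ and $m_r(x)-x_p$ for $r\succ p$, which are positive and remain so. We obtain a second point of $\OO$ with the same vanishing gaps as $v$, contrary to Lemma~\ref{lem:cell}(2).

Hence all $\delta_p$ are zero, and so $\Delta g=0$ for every gap $g$. By \eqref{eq:gap}, the gaps that vanish at $v$ also vanish at $v^+$ and $v^-$. Lemma~\ref{lem:cell}(2) gives $v^+=v^-=v$, as required.

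A generic $t$ satisfies \eqref{eq:cond} for every $v$, so each vertex of $\TT_t$ is then a vertex of $\OO_t$. The converse is Lemma~\ref{lem:cell}(1).
\end{proof}

Let $t$ be generic and $u\in\{0,1\}^{\tilde P}$. The degeneration map of \cite{FFLP20} sends a vertex $\varphi_t(v)$ of $\OO_t$ to the face of $\OO_u$ that has $\varphi_u(v)$ in its relative interior. Conjecture~5.4 of that paper asserts, for polytopes, that each vertex is sent to a vertex for some choice of $u$. The choice can be read off from $v$, and boundedness is not needed.

\begin{corollary}
Let $t$ be generic and let $\varphi_t(v)$ be a vertex of $\OO_t$. For $p\in\tilde P$, put $u_p=0$ if $v_p=\max_{q\prec p}v_q$, and $u_p=1$ otherwise. Then $\varphi_u(v)$ is a vertex of the marked chain-order polyhedron $\OO_u$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cell}(1), the point $v$ is a vertex of $\TT$. The parameter $u$ satisfies \eqref{eq:cond}, so Theorem~\ref{thm:main} applies.
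\end{proof}

\end{document}
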